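\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf #1}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\bd}{\partial}
\newcommand{\EMB}{{\tt EMB}}

\title{A short proof that embeddability in the 3-sphere is decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matou\v{s}ek, Sedgwick, Tancer and Wagner proved that one can decide whether a
$2$-dimensional simplicial complex embeds in $\R^3$. Their algorithm rests on a
short-meridian theorem, whose proof is mostly an analysis of annuli. We give a
proof in which annuli play no part. It starts from the same planar surface, and
makes that surface thin by using the polynomial growth of normal surfaces. We can
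then trace a meridian while maintaining a cell decomposition of bounded size, and
the pigeonhole principle supplies a homeomorphism that makes the meridian short.
\end{abstract}

\section{Introduction}

\heading{The embeddability problem.}
The three-dimensional analogue of testing a graph for planarity is testing whether
a $2$-complex embeds in $\R^3$. We give a new proof of the following theorem of
Matou\v{s}ek, Sedgwick, Tancer and Wagner~\cite{MSTW}.

\begin{theorem}\label{t:main}
It is decidable whether a given finite $2$-dimensional simplicial complex embeds
in~$\R^3$.
\end{theorem}

Topological and piecewise linear (PL) embeddability agree in these dimensions
(see \cite{MTW}), so we work in the PL category. We may also replace $\R^3$
by~$S^3$.

\heading{Passing to 3-manifolds.}
Neuwirth's algorithm \cite{Neu,Sko} lists the finitely many $3$-manifolds that can
be a regular neighborhood of a given $2$-complex. The complex embeds in $S^3$
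exactly when one of them does. Thus, as in \cite{MSTW}, Theorem~\ref{t:main}
follows from the next statement.

\begin{theorem}\label{t:manifold}
It is decidable whether a given compact triangulated $3$-manifold embeds in~$S^3$.
\end{theorem}

\heading{Related work.}
We know of no proof of these theorems other than that of \cite{MSTW}. Knot
exteriors had been treated by Jaco and Sedgwick \cite{JS}. For manifolds without
essential spheres, disks, annuli or tori, Lackenby \cite{Lac02} used hyperbolic
geometry to obtain a finite set of curves, one of which must bound a disk in any
filling by handlebodies that gives~$S^3$. The embeddability problem is NP-hard
\cite{MRST}, and we make no attempt at efficiency.

\heading{The main technical result.}
A \emph{triangulation} $\T$ is a set of tetrahedra with some faces glued in pairs.
The \emph{length} of a curve in the boundary is the number of times it crosses
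edges of~$\T$. If $X\subset S^3$, a \emph{meridian} is a simple closed curve in
$\bd X$ that is essential (bounds no disk in $\bd X$) but bounds a disk in
$Y=\overline{S^3\setminus X}$.

\begin{theorem}[Short meridian]\label{t:short}
There is a computable function $L$ with the following property. Let $X$ be a
compact, connected, orientable, irreducible $3$-manifold, not a ball, whose
boundary is nonempty and incompressible. Let $\T$ be a triangulation of $X$ with
$t$ tetrahedra and no normal $2$-sphere. If $X$ embeds in $S^3$, then for some
embedding a normal curve of length at most $L(t)$ is a meridian.
\end{theorem}

This is Theorem~1.4 of \cite{MSTW}, where $\T$ is assumed to be $0$-efficient and
hence has no normal sphere. The algorithm that uses it is also theirs, and so is
the starting point of our proof: a surface provided by Fox \cite{Fox}, Li
\cite{Li}, and Bachman, Derby-Talbot and Sedgwick \cite{BDS}. What is new is the
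passage from that surface to a short meridian, in
Sections~\ref{s:thin}--\ref{s:proof}. It replaces the marked triangulations, the
study of summands of annuli, the two systems of annulus curves, the untangling
theorem for curves on surfaces, and the Dehn twists of \cite{MSTW}. No result of
\cite{MSTW} is assumed.

\section{An outline of the arguments}

Throughout, \emph{bounded} means bounded by a computable function of $t$.

We begin with a surface $P\subset X$, normal except perhaps for one octagon. It has
$b\ge2$ boundary curves, all but at most one of them meridians, and
$\chi(P)\ge-b$. We will use nothing else about its topology, so we are free to
subtract closed normal surfaces from it for as long as possible. Three steps
follow.

\begin{enumerate}
\item \emph{The surface is thin.} With no closed summand left, a ball in $P$ that
avoids $\bd P$ must grow exponentially. But balls in normal surfaces grow
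polynomially. So all of $P$ lies within bounded distance of $\bd P$.
\item \emph{A meridian can be traced.} Being thin, $P$ is cut by short arcs into
$O(b)$ strips. Some meridian $\gamma$ runs along at most $32$ of them. We build
these strips a little at a time, and at each stage the part already built is cut
off from the rest of $P$ by boundedly many edges.
\item \emph{The stages repeat.} Each stage gives a cell decomposition of $X$ of
bounded size, close to the previous one along $\bd X$. The first is $\T$, and in
the last $\gamma$ is a cycle of edges. If two stages are isomorphic, a
homeomorphism of $X$ lets us skip everything between them. Hence some homeomorphic
image of $\gamma$ is short.
\end{enumerate}

Several ingredients have a history. Averaging over the boundary curves is the idea
of Jaco and Rubinstein's average length estimate \cite{JS,MSTW}. Playing slow growth
against an isoperimetric inequality goes back to Plante \cite{Pla}, and we number
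normal disks as Agol, Hass and Thurston do \cite{AHT}. The strips come from a
tree--cotree decomposition \cite{Epp}. Our cell decompositions combine the
parallelity bundle of a normal surface \cite{Lac09} with the street complex that
Erickson and Nayyeri \cite{EN} use to trace normal curves. Shortening a solution
when a state repeats is familiar from Makanin's algorithm \cite{Mak}.

\section{The algorithm}

We first deduce Theorem~\ref{t:manifold} from Theorem~\ref{t:short}, following
\cite{MSTW}. We use the standard algorithms that recognize $S^3$ \cite{Rub,Tho},
compute a prime decomposition, and find a compressing disk for the boundary when
there is one \cite{JT,Mat}. We also use the algorithm of Jaco and Rubinstein
\cite[Prop.~5.15, Thm.~5.20]{JR}, which gives any manifold as in
Theorem~\ref{t:short} a triangulation with no normal sphere.

A nonorientable manifold does not embed. A disconnected one embeds exactly when
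all its components embed and none is closed. For connected orientable $X$ we define
$\EMB(X)$ as follows.

\begin{enumerate}
\item Cap all boundary spheres with balls. If the result is closed, return whether
it is~$S^3$.
\item Decompose into prime summands other than $S^3$. If a summand is closed,
return FALSE. Otherwise all summands are irreducible. Apply steps 3 and~4 to each
of them, now called $X$, and return the conjunction of the answers.
\item Suppose that $\bd X$ has a compressing disk $E$. If $E$ does not separate $X$
but $\bd E$ separates its component of $\bd X$, return FALSE. Otherwise cut along
$E$ and return the conjunction of \EMB\ over the components.
\item If $\bd X$ is incompressible, retriangulate $X$ without normal spheres. For
each essential normal curve $\gamma\subset\bd X$ of length at most $L(t)$, form
$X_\gamma$ by attaching a $2$-handle along $\gamma$. Return the disjunction of the
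$\EMB(X_\gamma)$.
\end{enumerate}

\begin{lemma}
Given Theorem~\ref{t:short}, this procedure halts and answers correctly.
\end{lemma}

\begin{proof}
Consider the sum of the squares of the genera of the boundary components. Steps 1
and~2 do not increase it. Steps 3 and~4 surger the boundary along an essential
curve, which decreases it. As the recursion is finitely branching, it halts.

Every sphere in $S^3$ bounds a ball on each side. This justifies step~1 and shows
that the summands of an embeddable manifold embed. Conversely, embeddings of the
summands, reflected if necessary, give an embedding of the sum in
$S^3\#\cdots\#S^3=S^3$.

When step~3 returns FALSE, the union of $E$ with one side of $\bd E$ gives a closed
surface that some loop in $X$ crosses exactly once. This cannot happen in $S^3$. In
the remaining cases $X$ is recovered from the cut manifold by attaching a
$1$-handle that respects orientation and either joins two components or has both
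feet on one boundary component. If the cut manifold embeds, we can arrange that
both feet face the same complementary region, reflecting a component if necessary.
A thickened arc in that region then serves as the handle. The converse is clear.

In step~4 we have $X\subset X_\gamma$, and $X_\gamma$ embeds whenever $\gamma$ is a
meridian of some embedding of~$X$. Theorem~\ref{t:short} completes the proof.
\end{proof}

\section{Normal surfaces and shortest curves}

From now on $X\subset S^3$ and $\T$ are as in Theorem~\ref{t:short}. We refer to
\cite{Mat} for normal surface theory.

A \emph{piece} is a normal disk (a triangle or quadrilateral in a tetrahedron) or
an octagon. A properly embedded surface $P$ is \emph{admissible} if it is a union
of pieces, at most one of which is an octagon. The pieces give $P$ a cell
structure, whose edges are normal arcs and whose vertices lie on edges of~$\T$. The
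vector $x(P)\in\mathbb N^{7t}$ counts the normal disks of each type.

Let $A$ be the integer matrix with a row for each type of normal arc in each face
of $\T$. For an interior face, the corresponding entry of $Ax$ is the difference
between the numbers of such arcs contributed by its two sides. For a boundary face
it is the number of such arcs. A \emph{closed summand} of $P$ is an integer vector
$y\neq0$ with $0\le y\le x(P)$ and $Ay=0$. It represents a closed normal surface
$Q$. The vector $x(P)-y$, together with the octagon of $P$ if there is one,
represents an admissible surface with boundary $\bd P$ and Euler characteristic
$\chi(P)-\chi(Q)$.

A system of disjoint essential simple closed curves in $\bd X$ is \emph{shortest}
if it has least length in its isotopy class. Such a system is normal. The next fact
is well known.

\begin{lemma}\label{l:shortest}
Each curve of a shortest system has least length in its free homotopy class.
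\end{lemma}

\begin{proof}
Replace each curve by a homotopic one of least length, in general position, so that
the total number of crossings and self-crossings is as small as possible. By Hass
and Scott \cite{HS}, a non-simple curve homotopic to a simple one has an embedded
monogon or bigon, and two crossing simple curves that can be made disjoint bound a
bigon. Deleting a monogon, or exchanging the sides of a bigon, preserves the
homotopy classes, does not increase the total length, and removes crossings. So the
new curves are simple and disjoint. They form a system isotopic to the given one
\cite{Eps}, which is therefore no longer than they are.
\end{proof}

\section{A surface with many meridians}

A \emph{planar surface} is a disk with zero or more holes. It is \emph{essential}
if it is incompressible, $\bd$-incompressible and not a disk. A separating surface
is \emph{strongly irreducible} if it has compressing disks on both sides and any
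two on opposite sides meet. It is \emph{$\bd$-strongly irreducible} if the same
holds when $\bd$-compressing disks are allowed too. These two notions serve only to
connect the following two theorems.

Fox \cite{Fox} showed that $X$ can be re-embedded as the exterior of a graph, and
Li's theorem \cite[Thm.~3]{Li} on graph exteriors then gives the first.

\begin{theorem}[Fox, Li]\label{t:li}
After a re-embedding, $X$ contains a properly embedded planar surface $S$, all but
at most one of whose boundary curves are meridians, such that one of the following
holds:
\begin{enumerate}
\item[\rm(a)] $S$ is strongly irreducible and $\bd$-strongly irreducible, and all
its boundary curves are meridians;
\item[\rm(b)] $S$ is essential;
\item[\rm(c)] $S$ is incompressible and nonseparating.
\end{enumerate}
\end{theorem}

\begin{theorem}[Haken; Bachman, Derby-Talbot, Sedgwick]\label{t:bds}
Let $S$ be a planar surface in $X$ whose boundary curves are essential. Suppose
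that $S$ is essential, or is strongly irreducible and $\bd$-strongly irreducible.
Then $S$ is isotopic to a surface with shortest boundary that is normal, except for
at most one octagon or one pair of normal disks joined by a tube.
\end{theorem}

The essential case is Haken's normalization \cite[Sec.~3.3]{Mat}, which never
lengthens the boundary. The other case is \cite[Thm.~1.1]{BDS}. The clause about
the boundary is part of the construction there: its length is minimized in
\cite[Lemma~3.9(1)]{BDS}, and the later isotopy is relative to the $1$-skeleton
\cite[Prop.~4.1]{BDS}. The theorem is used in this same form in \cite{MSTW}.

\begin{proposition}\label{p:surface}
After a re-embedding, $X$ contains an admissible surface $P$ with $b\ge2$ boundary
curves such that
\begin{enumerate}
\item[\rm(i)] $\bd P$ is a shortest system of essential curves, at least $b-1$ of
which are meridians;
\item[\rm(ii)] $\chi(P)\ge-b$, and no component of $P$ is closed or a disk;
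\item[\rm(iii)] $P$ has no closed summand.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $S$ from Theorem~\ref{t:li}. We first reduce (c) to (b), by the argument of
\cite{MSTW} (compare \cite{Lac02}). Call a curve in $\bd X$ \emph{null} if it is
null-homotopic in $Y$. In case (c) some curve of $\bd S$ is not null, since
otherwise $S$ would cap off to a nonseparating sphere in $S^3$. Among the planar
surfaces with exactly one non-null boundary curve, let $S$ have the fewest boundary
curves. It is not a disk, because $\bd X$ is incompressible.

A compression of $S$ would leave a component contradicting this choice. So would a
$\bd$-compression along an arc joining two different boundary curves, since their
band sum is non-null exactly when one of them is. A $\bd$-compression along an arc
from a curve $c$ to itself splits $S$ into two surfaces with fewer boundary curves,
and splits $c$ into $c_1,c_2$ with $c=c_1c_2$ in $\pi_1(Y)$. If $c$ is non-null,
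keep a surface whose $c_i$ is non-null. If $c$ is null, then $c_1,c_2$ are both
null or both non-null. Keep the surface containing the old non-null curve in the
first case, and the other surface in the second. Each time we get a contradiction,
so $S$ is essential.

The boundary curves of an essential surface are essential, as an innermost trivial
one would give a compression. By Dehn's lemma the null ones are meridians. So we are
in case (a) or (b), and $S$ has $b\ge2$ boundary curves, all essential. Apply
Theorem~\ref{t:bds} and compress the tube, if there is one. This gives an
admissible $P$ satisfying (i), with $\chi(P)\ge2-b$.

Now subtract closed summands until none is left. A closed normal surface in
$X\subset S^3$ is orientable and has no sphere component, so this never decreases
$\chi(P)$. If the octagon now lies in a closed component, delete that component,
which decreases $\chi(P)$ by at most~$2$. Any other closed component would be a
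closed summand. No component is a disk, since $\bd P$ is essential and $\bd X$ is
incompressible.
\end{proof}

We fix this $P$. It need not be planar, connected or orientable.

\section{The surface is thin}\label{s:thin}

\begin{proposition}\label{p:thin}
Every vertex of $P$ is joined to $\bd P$ by an edge path of length at most $D$,
where $D$ is bounded.
\end{proposition}

\begin{proof}
Fix a piece, and let $B_r$ be the set of pieces that can be reached from it by
crossing at most $r$ edges. Suppose that no piece of $B_R$ has an edge in $\bd P$.
Since pieces have at most eight sides, it suffices to bound~$R$.

\emph{An upper bound on $|B_R|$.} Number the pieces of each type consecutively, in
the order in which they are stacked in their tetrahedron. The normal arcs of one
type in a face are stacked too, and corresponding sides of the pieces of one type
occupy consecutive places in such a stack. Hence crossing an edge leads from a
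piece numbered $j$ to one numbered $\pm j+c$, where $c$ depends only on the two
types and the two sides involved. So $c$ belongs to a list $c_1,\dots,c_q$ with $q$
bounded, although the $c_k$ themselves may be large. If our first piece has number
$j$, then each piece of $B_R$ has a number $\pm j+\sum n_kc_k$ with integers
$|n_k|\le R$. At most $7t+1$ types occur, so
\begin{equation}\label{e:upper}
|B_R|\le 2(7t+1)(2R+1)^q.
\end{equation}

\emph{A lower bound on $|B_R|$.} The nonnegative integer solutions $(x,u,v)$ of
$Ax=u-v$ are the sums of members of a finite computable set, the Hilbert basis
(see \cite[Sec.~6]{HLP}). Let $W\ge1$ bound $\|x\|_1$ on this basis. We claim that
\begin{equation}\label{e:iso}
\|x\|_1\le W\|Ax\|_1\qquad\text{for every integer vector }0\le x\le x(P).
\end{equation}
Indeed, let $u$ and $v$ be the positive and negative parts of $Ax$, and write
$(x,u,v)$ as a sum of basis vectors. Since $P$ has no closed summand, each of them
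has $(u,v)$-part different from zero. So there are at most $\|Ax\|_1$ of them.

Let $r<R$ and $n=|B_{r+1}\setminus B_r|$. Then $n\ge1$, because $P$ has no closed
component. Let $x$ count the normal disks in $B_r$. Two sides of these disks that
are glued together cancel in $Ax$. Every other side is glued to the octagon or to a
piece of $B_{r+1}\setminus B_r$. Thus \eqref{e:iso} gives
$|B_r|\le1+W(8+8n)\le17Wn$, and so
\[
|B_R|\ge\Bigl(1+\frac1{17W}\Bigr)^R .
\]
Together with \eqref{e:upper}, this bounds $R$.
\end{proof}

\section{Tracing a meridian}

\heading{Crosscuts.}
For each interior vertex of $P$, choose an edge leading to a vertex closer to
$\bd P$. These edges form a forest $F$ of depth at most $D$, whose roots are the
vertices of $\bd P$. Let $G$ be the graph with a node for each piece and an edge
for each edge of $P$ lying in neither $F$ nor $\bd P$. Its degrees are at
most~$8$. Since $F$ has one edge for each interior vertex, and $\bd P$ has as many
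edges as vertices,
\[
\chi(G)=\chi(P)\ge-b.
\]

For an edge $e$ of $G$, the \emph{crosscut} $p_e$ is the path in $P$ formed by $e$
and the paths in $F$ from its ends to their roots. It has at most $2D+1$ edges. For
a set $\delta$ of edges of $G$, put $Z(\delta)=\bigcup_{e\in\delta}p_e$.

\begin{lemma}\label{l:cut}
Two pieces lie in the same component of $P$ cut along $Z(\delta)$ exactly when they
lie in the same component of $G-\delta$. The tree components of $G-\delta$
correspond to disks.
\end{lemma}

\begin{proof}
First glue the pieces along the edges of $G-\delta$. Each tree component gives a
disk. It remains to glue along the edges of $F$ outside $Z(\delta)$, and we do so
from the leaves towards the roots. Let $f$ be the next such edge and $v$ its end
farther from the root. No edge at $v$ lies in $Z(\delta)$, for otherwise $f$ would.
So all the other edges at $v$ have been glued, and the two sides of $f$ are
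consecutive boundary edges of one component. Zipping them together joins no
components. It also takes a disk to a disk, since $P$ contains no sphere.
\end{proof}

Taking $\delta=\emptyset$, we see that $G$ has at most $b$ components and that none
is a tree.

\heading{Hanging trees.}
A \emph{hanging tree} is a tree component $U$ of some $G-e$ that contains just one
end of $e$. Let $\lambda(U)$ be the number of edges of $\bd P$ on its pieces.

\begin{lemma}\label{l:hanging}
$\lambda(U)$ is bounded.
\end{lemma}

\begin{proof}
Glue the pieces of $U$ along the edges of $U$. The boundary of the resulting disk
runs once over $e$, once over each of $\lambda(U)$ edges of $\bd P$, and otherwise
in $F$. Each tree of $F$ has just one root. So $p_e$ is homotopic, with ends fixed,
to a path $\beta$ in $\bd P$ that has $\lambda(U)$ edges and repeats none.

The \emph{type} of an oriented crosscut is its sequence of oriented normal arc
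types. There are boundedly many types. Let $U'$ be another hanging tree, with path
$\beta'$, whose crosscut has the same type as $p_e$. The two crosscuts are
homotopic in $X$, with their ends sliding along edges of $\T$ in $\bd X$. Hence so
are $\beta$ and $\beta'$. Since $\bd X$ is incompressible, it is $\pi_1$-injective,
and $\beta$ and $\beta'$ are homotopic in this way within $\bd X$. If
$\lambda(U')<\lambda(U)$, then replacing $\beta$ by $\beta'$ shortens a curve of
$\bd P$ within its homotopy class, contrary to Lemma~\ref{l:shortest}. By symmetry,
$\lambda(U')=\lambda(U)$.

Thus $\lambda$ takes only boundedly many positive values $v_1<v_2<\cdots$. Put
$v_0=0$, and let $U$ be minimal under inclusion with $\lambda(U)=v_j$. Removing its
piece at $e$ leaves at most seven hanging trees, each with a smaller value. So
$v_j\le7+7v_{j-1}$, and all the values are bounded.
\end{proof}

\heading{Patches.}
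A \emph{patch} is a union $N$ of tree components of $G-\delta$, for a specified set
$\delta$ of at most $257$ edges. We also write $N$ for the union of its pieces, and
$\alpha(N)$ for the union of their edges in $\bd P$.

\begin{proposition}\label{p:trace}
There are a meridian $\gamma\subset\bd P$ and patches
$\emptyset=N_0\subset N_1\subset\dots\subset N_m$ such that
$\gamma\subset\alpha(N_m)$ and each $\alpha(N_{i+1})$ is obtained from
$\alpha(N_i)$ by adding boundedly many edges.
\end{proposition}

\begin{proof}
Delete leaves from $G$ until none is left, obtaining $G'$. Then $G$ is $G'$ with
hanging trees attached. Mark the nodes of degree at least $3$ in $G'$, and one node
in each component of $G'$ that is a cycle. Let $\delta_0$ consist of the edges of
$G'$ at marked nodes. We have $\sum(\deg-2)=-2\chi(G')\le2b$, so the degrees that
are at least $3$ sum to at most $6b$. There are at most $b$ cycles, and hence
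$|\delta_0|\le8b$.

Call the components of $G-\delta_0$ \emph{blocks}. A block is a path in $G'$,
possibly a single node, with hanging trees attached. It is incident with at most
$8$ edges of $\delta_0$.

The crosscuts of $\delta_0$ have at most $16b$ ends, and $\bd P$ contains at least
$b-1\ge b/2$ meridians. So some meridian $\gamma$ contains at most $32$ of these
ends. By Lemma~\ref{l:cut}, $\gamma$ can pass from one block to another only at
these points, so it lies in the union of at most $32$ blocks.

Build these blocks one after another. Within a block, follow its path, adding at
each step one node together with its hanging trees. Every stage is a patch, cut off
by at most $8\cdot32+1=257$ edges. By Lemma~\ref{l:hanging}, every step adds
boundedly many edges of $\bd P$.
\end{proof}

\section{Cell decompositions of bounded size}

A \emph{polyhedron} is a $3$-ball with a cell structure on its boundary. A
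\emph{decomposition} $\D$ of $X$ presents $X$ as finitely many polyhedra with some
faces glued in pairs. Its \emph{size} is the total number of cells of the
polyhedra, and $\Gamma(\D)$ is the part of its $1$-skeleton in $\bd X$. The number
of combinatorial gluing patterns of a given size is computably bounded. If two
decompositions have the same pattern, then a homeomorphism of $X$ takes one to the
other.

\begin{proposition}\label{p:cells}
For every patch $N$ there is a decomposition $\D$ of bounded size such that
$\Gamma(\D)$ is the union of $\alpha(N)$ with boundedly many segments of edges of
$\T$, whose interiors avoid~$\alpha(N)$.
\end{proposition}

\begin{proof}
Let $Z=Z(\delta)$, a graph of bounded size. By Lemma~\ref{l:cut}, cutting $N$ along
$Z$ gives a collection of disks, and an edge or vertex of $N$ outside $Z$ has all
its incident pieces in $N$. No component of $P$ is a disk, so each of these disks
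has an edge of $Z$ in its boundary. In particular there are boundedly many of them.

\emph{Chambers.} The pieces of $N$ cut the tetrahedra into balls, which we call
\emph{chambers}. Subdivide their boundaries by all the edges and vertices of $N$.
A chamber is \emph{plain} if it lies between two normal disks of the same type and
does not meet $Z$. Any edge or vertex of $N$ that appears on a chamber, other than
on the pieces bounding it, belongs to $Z$. So a plain chamber is a prism, with two
horizontal faces in $N$ and three or four vertical faces, and every chamber has
boundedly many cells.

Only boundedly many chambers are not plain. Indeed, at most six chambers in each
tetrahedron fail to lie between disks of the same type, and each vertex of $Z$ lies
on at most $12t$ chambers.

\emph{Merging the plain chambers.} Glue the plain chambers to each other along
their common vertical faces, and make no other identifications. The result is an
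$I$-bundle over a compact surface $\Sigma$. Call an edge of $\bd\Sigma$
\emph{outer} if the vertical face over it lies in $\bd X$, and \emph{inner}
otherwise. The face over an inner edge is shared with a non-plain chamber, so there
are boundedly many inner edges.

No component of $\Sigma$ is closed, since $P$ has no closed component. Every circle
of $\bd\Sigma$ contains an inner edge. Otherwise $N$ would contain a whole curve of
$\bd P$ disjoint from $Z$, and this curve would be the entire boundary of one of
our disks. Hence $\Sigma$ has boundedly many boundary circles. The horizontal
boundary of the bundle is a double cover of $\Sigma$. The interior of each of its
components embeds in one side of one of our disks, so it is planar. It follows that
$|\chi(\Sigma)|$ is bounded.

We can therefore cut each component of $\Sigma$ into a single polygon, along
boundedly many arcs that end at endpoints of inner edges. Regard each maximal run
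of outer edges as a single edge. The bundle becomes a union of boundedly many
prisms, each with boundedly many cells. They replace the plain chambers.

\emph{Gluing across $N$.} We now have boundedly many polyhedra of bounded size, and
they meet face to face except along $N$. Each side of each of our disks $E$ is
tiled by boundedly many faces, but the two tilings may be unrelated. Push the two
sides of $E$ slightly apart, keeping $\bd E$ fixed, so that they enclose a ball.
Add to each tiling the vertices that the other has on $\bd E$. The ball is then one
more polyhedron of bounded size, and it meets its neighbors face to face. This
changes nothing on $\bd X$ except for the added vertices.

We have obtained a decomposition of bounded size. Its edges in $\bd X$ either make
up $\alpha(N)$ or are edges of non-plain chambers lying in edges of $\T$. The
latter have interiors disjoint from~$N$.
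\end{proof}

\section{Proof of the short-meridian theorem}\label{s:proof}

Take $\gamma$ and $N_0,\dots,N_m$ from Proposition~\ref{p:trace}, and let $\D_i$ be
the decomposition that Proposition~\ref{p:cells} gives for $N_i$. We may take
$\D_0=\T$. All the $\D_i$ have size at most some bounded $s$, and $\gamma$ is a
cycle in $\Gamma(\D_m)$.

Call two decompositions \emph{$K$-close} if the union of their graphs $\Gamma$ is a
graph with at most $K$ edges, whose vertices include those of both. Then $\D_i$ and
$\D_{i+1}$ are $K$-close for a bounded $K$. Indeed,
$\alpha(N_i)\subset\alpha(N_{i+1})$, and the segments in $\Gamma(\D_{i+1})$ do not
cross $\alpha(N_i)$. So the only vertices needed, besides those of the two graphs,
are the points where the segments in $\Gamma(\D_i)$ cross the boundedly many new
edges of $\alpha(N_{i+1})$.

Now consider all sequences $\T=\D'_0,\D'_1,\dots,\D'_n$ of decompositions of size
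at most $s$ such that consecutive terms are $K$-close and, for some homeomorphism
$h\colon X\to X$, the curve $h(\gamma)$ is a cycle in $\Gamma(\D'_n)$. We have just
found one. Choose one with $n$ least.

No two of its terms have the same pattern. For if a homeomorphism $g$ took $\D'_j$
to $\D'_i$ with $i<j$, then
\[
\D'_0,\ \dots,\ \D'_i,\ g(\D'_{j+1}),\ \dots,\ g(\D'_n)
\]
would be a shorter such sequence, with $g\circ h$ in place of $h$. Hence $n$ is
bounded.

The cycle $h(\gamma)$ has at most $s$ edges in $\Gamma(\D'_n)$. A loop of $k$ edges
in $\Gamma(\D'_{i+1})$ is a loop of at most $Kk$ edges in
$\Gamma(\D'_i)\cup\Gamma(\D'_{i+1})$. Each of these edges lies in a face of $\D'_i$
in $\bd X$, and these faces are disks with boundedly many sides. So the loop is
homotopic in $\bd X$ to a loop in $\Gamma(\D'_i)$ that is longer by at most a
bounded factor. After $n$ such steps, $h(\gamma)$ is homotopic to a loop of
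boundedly many edges of $\T$, and hence to a transverse curve of bounded length. By
Lemma~\ref{l:shortest}, it is isotopic to a normal curve of bounded length.

Finally, compose the embedding of $X$ with $h^{-1}$. In the new embedding this
normal curve is a meridian. This proves Theorem~\ref{t:short}, and with it
Theorems~\ref{t:manifold} and~\ref{t:main}.\qed

\end{document}
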